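\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dsep}{d_{\mathrm{sep}}}

\begin{document}
\title{Singularity Conditions and the Maximal Inseparability of Parallel Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cadambe and Jafar showed that joint coding over two carriers can raise the degrees of freedom of a $3$ user Gaussian interference channel from $1$ to $3/2$ per carrier. For $K$ users, $M$ carriers and arbitrary non-zero real or complex gains, we determine exactly which channels have the smallest possible number of degrees of freedom, $1$, and exactly which have the largest, $K/2$. The first case occurs if and only if a single ordering of the users gives the upper triangular part of the channel matrix rank one on every carrier. The second occurs if and only if the direct gains satisfy an explicit algebraic condition. The largest gain of joint over separate coding is a factor $K/2$. Two carriers suffice to attain it for every $K$, and we identify all channels that attain it. The proofs rest on an entropy formula for the degrees of freedom that is valid for every channel. Earlier formulas were established only for almost every channel.
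\end{abstract}

\section{Introduction}
A frequency-selective or time-varying channel is commonly modeled as a set of parallel Gaussian channels, which we call carriers. The channel is separable if nothing is lost by using an independent code on each carrier and optimizing the split of power. Point-to-point and multiple access channels have this property. Cadambe and Jafar \cite{CJsep} discovered that interference channels need not. They first proved that a single-carrier $3$ user channel has only $1$ degree of freedom whenever
\begin{equation}\label{eq:cj}
\frac{h_{i,j}}{h_{i,i}}=\frac{h_{k,j}}{h_{k,i}}\quad\text{for some distinct } i,j,k .
\end{equation}
They then exhibited two such singular carriers which together have $3/2$ degrees of freedom per carrier. This raises three questions. Does (\ref{eq:cj}) describe all singular channels? When can singular carriers gain from joint coding? And how large can the gain be?

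Several later works bear on these questions. Sankar et al.\ \cite{Sankar} showed that $2$ user channels can be inseparable at finite SNR. The pairing of carriers in \cite{CJsep} was developed into ergodic interference alignment \cite{Nazer}, with matching outerbounds in \cite{Jafar}. Tuninetti \cite{Tuninetti} gave a $K$ user sum-rate outerbound for channel matrices whose upper triangular part has rank one. In the other direction, Cadambe, Jafar and Wang \cite{CJW} obtained at least $1.2$ degrees of freedom under conditions on the phases of complex gains. Their conditions do not cover all channels that violate (\ref{eq:cj}), and in particular they cover no channel with real gains.

The bound of $K/2$ degrees of freedom \cite{HMN} is achieved by almost every channel \cite{CJ,Motahari}, though not by a single real carrier with rational gains \cite{EO}. Wu, Shamai and Verd\'u \cite{WSV} expressed the degrees of freedom through information dimension. Stotz and B\"olcskei extended this expression to vector channels, showed that almost all parallel channels are separable in degrees of freedom \cite{SBvec}, and derived a single-carrier formula in terms of Shannon entropy \cite{SBadd}. From the latter, G\"ul et al.\ \cite{Gul} obtained a single-carrier condition for $1/2$ degree of freedom per user which is sufficient for all channels and necessary for almost all. The converses of all these formulas are proved for almost all channels, including some explicit classes such as rational matrices. But inseparability in degrees of freedom occurs only on a set of measure zero, so its study calls for converses without exceptions.

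This paper supplies such converses and answers the three questions. Theorem \ref{thm:one} characterizes the channels with $1$ degree of freedom, for any number of users and carriers. It shows that (\ref{eq:cj}) is necessary as well as sufficient, and that singular carriers are separable in degrees of freedom exactly when they are singular with respect to a common ordering of the users. Theorem \ref{thm:half} characterizes the channels with $K/2$ degrees of freedom. For one carrier it removes the exceptional set from the result of \cite{Gul} on fully connected channels, and for several carriers a majority condition appears. Theorem \ref{thm:gain} replaces the factor $3/2$ of \cite{CJsep} by the optimal factor $K/2$, still with two carriers, and describes all extremal channels.

These results come from Theorem \ref{thm:formula}, which extends the entropy formula of \cite{SBadd} to every parallel channel and shows that the limit defining the degrees of freedom always exists. Its proof uses random linear hashing in place of Diophantine approximation and fractal geometry. We begin with the model and this formula.

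\section{The parallel Gaussian $K$ user interference channel}
Let $\F$ be $\mathbb{R}$ or $\mathbb{C}$, and let $\beta\in\{1,2\}$ be its real dimension. At time $n$, receiver $i$ observes
$$Y_i(n)=\sum_{j=1}^K\bH_{i,j}X_j(n)+Z_i(n)\in\F^M,\qquad i=1,\dots,K .$$
Here $K\ge2$, and $\bH_{i,j}$ is diagonal with entries $h_{i,j}^{[m]}$, $m=1,\dots,M$. \emph{All gains are non-zero} and known to all nodes. The noise is i.i.d.\ Gaussian with unit variance, circularly symmetric if $\F=\mathbb{C}$. The total transmit power, averaged over time and carriers, is at most $\SNR$. Logarithms are natural, and $\lfloor\cdot\rfloor$ acts on each real coordinate.

Let $C_\Sigma(\SNR)$ be the sum capacity per carrier. The number of degrees of freedom is
$$d_\Sigma=\lim_{\SNR\to\infty}\frac{C_\Sigma(\SNR)}{\log q},\qquad q=\SNR^{\beta/2}.$$
Let $C_\Sigma^{[m]}$ and $d_\Sigma^{[m]}$ be the same quantities for carrier $m$ alone. Separate coding achieves
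$$C_{\mathrm{sep}}(\SNR)=\max_{\sum_m\SNR_m\le M\,\SNR}\ \frac1M\sum_m C_\Sigma^{[m]}(\SNR_m),$$
and hence $\dsep=\frac1M\sum_m d_\Sigma^{[m]}$ degrees of freedom.

A \emph{test input} $V$ consists of independent, finitely supported random vectors $V_1,\dots,V_K\in\F^M$, not all constant. Its noise-free output and interference at receiver $i$ are
$$S_i=\sum_j\bH_{i,j}V_j,\qquad J_i=\sum_{j\ne i}\bH_{i,j}V_j .$$
For a set $T$ of carriers, $S_i^T$ denotes the coordinates of $S_i$ in $T$. Define
\begin{align*}
r_i&=I(V_i;S_i)=H(S_i)-H(J_i), & r&=\sum_i r_i,\\
\lambda&=\max_{i,m}H(S_i^{[m]}), & \mu&=\max_{i,\;T\ne\emptyset}\frac{H(S_i^T\mid S_i^{T^c})}{|T|}.
\end{align*}
Then $0<\mu\le\lambda$ and $r\le KM\mu$.

We may also let each $V_j$ be a finite list $V_j(1),\dots,V_j(n)$, with the channel acting on every term. To see this, choose $\omega_1,\dots,\omega_n\in\F$ linearly independent over the countable field generated by the gains and the possible input coordinates. Replace the list by $\sum_t\omega_tV_j(t)$. On each carrier the resulting sums determine their terms, so none of the entropies above changes. We call this \emph{stacking}.

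\begin{theorem}\label{thm:formula}
For every channel the limit $d_\Sigma$ exists, and
$$d_\Sigma=\sup_V\frac{r}{M\lambda}=\sup_V\frac{r}{M\mu}.$$
\end{theorem}

We need two lemmas. The first is the growth argument underlying asymptotic interference alignment \cite{CJ,Motahari}, essentially in the form given in \cite{Gul}.

\begin{lemma}\label{lem:growth}
Let $\mathcal{G}$ be a finite set of scalars, or of $M\times M$ diagonal matrices, and let $\epsilon>0$. The ring generated by $\mathcal G\cup\{1\}$ contains finite sets $\cB\subseteq\cB'$ such that $|\cB|\ge2$, $\log|\cB'|\le(1+\epsilon)\log|\cB|$, and $\cB'$ contains every sum of at most $2K$ terms $\pm gb$ with $g\in\mathcal G\cup\{1\}$ and $b\in\cB$.
\end{lemma}
\begin{proof}
Let $\cB_\ell$ be the set of values at $\mathcal G$ of integer polynomials of degree at most $\ell$ whose coefficients have absolute sum at most $(2K)^\ell$. The pair $(\cB_\ell,\cB_{\ell+1})$ has the last property. Also
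$$\log3\le\log|\cB_\ell|\le(\ell+1)^{|\mathcal G|}\log\big(2(2K)^\ell+1\big).$$
This grows only polynomially in $\ell$, so it cannot increase by a factor $1+\epsilon$ at every step.
\end{proof}

The second lemma provides a quantizer whose linear combinations are nowhere crowded, whatever the arithmetic nature of the gains.

\begin{lemma}\label{lem:net}
Fix $\epsilon>0$, and put $\eta=(2K+2)\epsilon$ and $a=\lceil\sqrt{\SNR}\,\rceil$. For all large $\SNR$ there is a finite set $\cN\subset\F$ with the following properties.
\begin{enumerate}
\item Every point of $[0,a)^\beta$ is within distance $2$ of $\cN$.
\item If each of $g_1,\dots,g_K$ is zero or a channel gain, then any set of diameter at most $2$ contains at most $q^\eta$ points of $g_1\cN+\dots+g_K\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:growth} to the set of all gains. The sets $\cB,\cB'$ do not depend on $\SNR$, and implied constants in this proof may depend on them. Let $n=\lceil\log q/\log|\cB|\rceil$. For $z\in\F^n$ put $\phi(z)=\sum_t\theta_tz_t$, where the $\theta_t$ are independent and uniform on the ball of radius $\sqrt{\SNR}$ in $\F$.

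The non-zero elements of $\cB'$ are bounded away from zero. Hence each non-zero $z\in(\cB')^n$ satisfies $\Pr(|\phi(z)|\le2)=O(1/q)$. We can therefore fix $\theta$ so that
$$\nu:=\#\{z\in(\cB')^n:|\phi(z)|\le2\}\le1+O(|\cB'|^n/q)=O(q^\epsilon).$$
If $\mathcal E\subset\F^n$ satisfies $\mathcal E-\mathcal E\subseteq(\cB')^n$, then $\phi$ maps at most $\nu$ elements of $\mathcal E$ into any set of diameter at most $2$. This applies to $\mathcal E=\cB^n$ and to $\mathcal E=\sum_jg_j\cB^n$.

It follows that $\Gamma=\lfloor\phi(\cB^n)\rfloor\subset\mathbb{Z}^\beta$ has at least $q/\nu$ points, all of norm $O(n\sqrt{\SNR})$. Take a lattice cube with $O(n^\beta q)$ points that contains $x-\Gamma$ for every integer point $x\in[0,a)^\beta$. The translate of $\Gamma$ by a uniformly random point of this cube contains a given such $x$ with probability $\Omega(1/(n^\beta\nu))$. So $\lfloor q^{2\epsilon}\rfloor$ independent translates miss some $x$ with probability at most $O(q)\exp(-\Omega(q^\epsilon/n^\beta))$, which is less than $1$ for large $\SNR$. Thus there is $\mathcal D\subset\mathbb{Z}^\beta$ with $|\mathcal D|\le q^{2\epsilon}$ such that $\Gamma+\mathcal D$ contains every such $x$.

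Set $\cN=\phi(\cB^n)+\mathcal D$. It meets every unit cell of $[0,a)^\beta$, which gives the first property. The set $\sum_jg_j\cN$ is a union of at most $q^{2K\epsilon}$ translates of $\phi(\sum_jg_j\cB^n)$. Since $q^{2K\epsilon}\nu\le q^\eta$ for large $\SNR$, the second property follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Since $\mu\le\lambda$, it is enough to achieve $r/(M\mu)$ for every $V$, and to prove a converse with $D=\sup_V r/(M\lambda)$.

\emph{Achievability.} Fix $V$ and $\epsilon>0$, and let $n=\lfloor\log q/(\mu+2\epsilon)\rfloor$. Take $n$ independent copies $V(t)$ of $V$, and in a single channel use send
$$X_j^{[m]}=\sum_{t=1}^n\theta_{m,t}V_j^{[m]}(t).$$
The $\theta_{m,t}$ are independent, known to all nodes, and uniform on the ball of radius $c\sqrt{\SNR}/n$. The constant $c=c(V)>0$ is small enough that the power constraint holds surely. Then $Y_i^{[m]}=\sum_t\theta_{m,t}S_i^{[m]}(t)+Z_i^{[m]}$.

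Receiver $i$ tries to recover $\mathbf S_i=(S_i(t))_{t\le n}$ as in Slepian--Wolf decoding. Call a possible sequence $\mathbf s$ typical if $\Pr(\mathbf s^T\mid\mathbf s^{T^c})\ge e^{-n(|T|\mu+\epsilon)}$ for all $T\neq\emptyset$. The receiver looks for a unique typical $\mathbf s$ with
$$\Big|Y_i^{[m]}-\sum_t\theta_{m,t}s^{[m]}(t)\Big|\le n\quad\text{for all }m .$$
The true sequence passes this test with probability tending to $1$. At most $e^{n(|T|\mu+\epsilon)}$ typical sequences differ from it on exactly the carriers in $T$. If one of these also passes, then $|\sum_t\theta_{m,t}(s^{[m]}(t)-S_i^{[m]}(t))|\le2n$ for each $m\in T$. These events are independent over $m$. Each has probability $O(n^{2\beta}/q)$, because $S_i$ has a fixed finite support. As $q\ge e^{n(\mu+2\epsilon)}$, the union bound tends to $0$.

So for some deterministic choice of $\theta$, all $K$ error probabilities tend to $0$. Fano's inequality gives $H(\mathbf S_i|Y_i)=o(n)$, and hence $I(X_i;Y_i)\ge nr_i-o(n)$. Random coding achieves these rates simultaneously. Letting $\epsilon\to0$ yields $\liminf C_\Sigma/\log q\ge r/(M\mu)$.

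\emph{Converse.} Fix $\epsilon$ and a large $\SNR$, and consider reliable codes of length $N\to\infty$ with codewords $X_j$. Implied constants now depend only on the channel. We use the standard fact that an integer vector of dimension $O(N)$ and total second moment $O(N)$ has entropy $O(N)$.

Write each transmitted symbol as $au+x'$ with $u\in\mathbb{Z}^\beta$ and $x'\in[0,a)^\beta$, and replace $x'$ by a nearest point of $\cN$. This turns $X_j$ into a list $V_j$, which we regard as a test input by stacking. Let $U$ collect all the $u$'s. The power constraint gives $H(U)=O(N)$.

Let $G$ be $\sum_j\bH_{i,j}X_j$, or $\sum_{j\ne i}\bH_{i,j}X_j$, or one carrier of the former, over the whole block. Let $\tilde G$ be the same expression in the $V_j$, and let $Z$ be the corresponding noise. Each coordinate of $G-\tilde G$ is $O(1)$. We claim that
\begin{equation}\label{eq:compare}
-O(N)\le H(\tilde G)-I(G;G+Z)\le O(N)+NM\eta\log q .
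\end{equation}
The lower bound follows from $I(G;G+Z)\le H(\tilde G)+h(G-\tilde G+Z)-h(Z)$. For the upper bound, note that $I(\tilde G;G+Z)\le I(G;G+Z)$ and
$$H(\tilde G\mid G+Z)\le H\big(\lfloor\tilde G\rfloor-\lfloor G+Z\rfloor\big)+H(U)+H\big(\tilde G\mid\lfloor\tilde G\rfloor,U\big).$$
The first two terms are $O(N)$. Given $U$ and $\lfloor\tilde G\rfloor$, each coordinate of $\tilde G$ lies in a known unit cell and in a known translate of a set $\sum_jg_j\cN$. By Lemma \ref{lem:net}, the third term is at most $NM\eta\log q$. This proves (\ref{eq:compare}).

Now $I(X_i;Y_i)$ is the difference between the values of $I(G;G+Z)$ for the first two choices of $G$. Therefore
$$I(X_i;Y_i)\le r_i+O(N)+NM\eta\log q .$$
The third choice and the point-to-point capacity bound give $\lambda\le N(1+M\eta)\log q+O(N)$. Using Fano's inequality and $r\le DM\lambda$, which is trivial if $V$ is constant, we obtain
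$$C_\Sigma\le\big(D(1+M\eta)+K\eta\big)\log q+O(1).$$
Let $\SNR\to\infty$ and then $\epsilon\to0$.
\end{proof}

We record two consequences. First, $d_\Sigma$ is unchanged when $\bH_{i,j}$ is replaced by $\bA_i\bH_{i,j}\bB_j$, with $\bA_i,\bB_j$ invertible and diagonal. Second, for $i\ne j$,
\begin{equation}\label{eq:pair}
r_i+r_j\le r_i+H(V_j)\le r_i+H(J_i)=H(S_i)\le M\lambda .
\end{equation}
Averaging over pairs recovers the bound $d_\Sigma\le K/2$ of \cite{HMN}. A single active user achieves $d_\Sigma\ge1$. The next two sections determine when each bound is tight.

\section{Interference channels with one degree of freedom}
Call an ordering of the users a \emph{rank-one order} if, when the users are numbered in that order, there are invertible diagonal matrices $\bA_i,\bB_j$ such that
\begin{equation}\label{eq:order}
\bH_{i,j}=\bA_i\bB_j\qquad\text{for all } i\le j .
\end{equation}
Nothing is required of the entries with $i>j$. An ordering is a rank-one order for the parallel channel exactly when it is one for each carrier. For $K=3$ and $M=1$, the ordering $(k,i,j)$ is a rank-one order exactly when the equality in (\ref{eq:cj}) holds.

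\begin{theorem}\label{thm:one}
A channel has $d_\Sigma=1$ if and only if it has a rank-one order. If it has none, then $d_\Sigma\ge1+c_K/M$, where $c_K>0$ depends only on $K$.
\end{theorem}

\begin{proof}
Sufficiency is the successive genie argument of \cite{CJsep,Tuninetti}. Under (\ref{eq:order}),
$$r_i\le I(V_i;S_i\mid V_1,\dots,V_{i-1})=H\Big(\sum_{j\ge i}\bB_jV_j\Big)-H\Big(\sum_{j>i}\bB_jV_j\Big).$$
The sum over $i$ telescopes to $H(S_1)\le M\lambda$, so $d_\Sigma=1$.

Now suppose there is no rank-one order. We construct inputs that collide at every receiver while losing very little of the desired information.

\emph{Step 1: An obstruction for each receiver.} Say that $i$ \emph{agrees} with $k$ on a set $\cU$ of users if $\bH_{i,j}\bH_{k,j}^{-1}$ is the same matrix for all $j\in\cU$. Suppose that for some $k$, every non-empty $\cU$ has a member that agrees with $k$ on $\cU$. Start with all users and repeatedly remove such a member. The order of removal satisfies (\ref{eq:order}) with $\bB_j=\bH_{k,j}$, a contradiction. Hence for each $k$ there is a non-empty set $\cU_k$ none of whose members agrees with $k$ on $\cU_k$. Necessarily $|\cU_k|\ge2$.

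\emph{Step 2: A collision at receiver $k$.} Fix $k$ and let $s=|\cU_k|$. Choose scalars $e_j$, $j\in\cU_k$, with sum zero, such that $s-1$ of them are linearly independent over the field generated by the gains. For coefficients $c_j$ in that field, $\sum_jc_je_j=0$ holds only when all $c_j$ are equal.

Let $b=(b_j)_{j\in\cU_k}$ consist of independent bits. The odds $\Pr(b_j=1)/\Pr(b_j=0)$ equal $u^{-(s-1)}$ for one index and $u$ for the others, where $u>1$ is chosen below. Put
$$V_j^{[m]}=b_je_j/h_{k,j}^{[m]}\qquad(j\in\cU_k),$$
and keep the other users silent. Two distinct words $b,b'$ give the same $S_i$ exactly when, on every carrier $m$, the number
$$(b_j-b_j')\,h_{i,j}^{[m]}/h_{k,j}^{[m]}$$
does not depend on $j\in\cU_k$. This forces $b'$ to be the complement of $b$, and it determines the unordered pair $\{b,b'\}$. So at most one pair collides at each receiver. At receiver $k$ the pair $\{\mathbf0,\mathbf1\}$ collides. At a receiver $i\in\cU_k$ it does not, since $i$ does not agree with $k$.

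The odds have product $1$, so $\mathbf0$ and $\mathbf1$ have the same probability $p_k$. Every other complementary pair has probabilities $p_kv$ and $p_k/v$ with $v\ge u$, since the product of the odds over a non-empty proper subset is a non-zero integer power of $u$. If the colliding pair at receiver $i$ has probabilities $p_kv$ and $p_k/v$, then
$$H(b\mid S_i)=p_k\psi(v),\qquad \psi(v)=v\log(1+v^{-2})+v^{-1}\log(1+v^2).$$
Here $\psi(1)=2\log2$, and $\psi(v)\to0$ as $v\to\infty$. Choose $u=u(K)$ so that $\psi(v)\le(\log2)/(2K^2)$ for all $v\ge u$. Then
\begin{equation}\label{eq:gadget}
H(b\mid S_k)=2p_k\log2,\qquad H(b\mid S_i)\le\frac{p_k\log2}{2K^2}\quad(i\in\cU_k).
\end{equation}

\emph{Step 3: Combining the collisions.} For each $k$ take $n_k=\lceil1/p_k\rceil$ copies of this input, so that $1\le n_kp_k\le2$. Make all copies independent and stack them. Let $\Lambda$ be the total entropy of the bits used. It is bounded in terms of $K$, because $p_k$ depends only on $u$ and $|\cU_k|$. By (\ref{eq:gadget}),
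$$H(S_k)\le\Lambda-2\log2\quad\text{for every }k,\qquad r\ge\Lambda-\log2 .$$
In particular $\Lambda\ge2\log2$.

Finally, stack one more independent input, in which user $1$ repeats on all carriers a scalar of entropy $M\Lambda$ and the other users are silent. Every carrier at every receiver determines this scalar. We now have
$$r\ge(M+1)\Lambda-\log2,\qquad H(S_i)\le(M+1)\Lambda-2\log2,$$
and $H(S_i^T\mid S_i^{T^c})\le\Lambda$ whenever $T^c\neq\emptyset$. Thus $M\mu\le(M+1)\Lambda-2\log2$, and Theorem \ref{thm:formula} gives
$$d_\Sigma\ge\frac{(M+1)\Lambda-\log2}{(M+1)\Lambda-2\log2}\ge1+\frac{\log2}{2M\Lambda}.\qedhere$$
\end{proof}

\emph{Example 1:} Take $K=3$, $M=1$, with direct gains $1$ and cross gains $-1$. This channel is singled out in \cite{CJW} as one that neither (\ref{eq:cj}) nor the phase conditions of that paper decide. It violates (\ref{eq:cj}), so it has more than $1$ degree of freedom, over either field.

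\section{Interference channels with $K/2$ degrees of freedom}
Let $K\ge3$. By scaling rows and columns we may normalize the channel so that
$$\bH_{1,j}=\bH_{j,1}=\bI\quad(j\ge2),\qquad\bH_{2,3}=\bI .$$
Let $\mathbf g^{[m]}=(h^{[m]}_{i,j})_{i\ne j}$ list the normalized cross gains of carrier $m$. Call carriers $m$ and $m'$ \emph{conjugate} if $\mathbf g^{[m]}$ and $\mathbf g^{[m']}$ are zeros of the same integer polynomials. This divides the carriers into conjugacy classes.

\begin{theorem}\label{thm:half}
A normalized channel with $K\ge3$ has $d_\Sigma=K/2$ if and only if the following holds. For every conjugacy class $\cC$, every user $i$, and all integer polynomials $P,Q$ with $Q(\mathbf g^{[m]})\ne0$ on $\cC$,
\begin{equation}\label{eq:majority}
\#\Big\{m\in\cC:\ h_{i,i}^{[m]}=\frac{P(\mathbf g^{[m]})}{Q(\mathbf g^{[m]})}\Big\}\le\frac{|\cC|}{2}.
\end{equation}
\end{theorem}

For $M=1$ this says that no direct gain lies in the field generated by the cross gains, which is the condition of \cite{Gul}. As in \cite{EO,Gul}, the converse uses sumset inequalities. The ring that appears in it is an entropy version of a device from sum-product theory \cite{BKT}.

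\begin{proof}
\emph{Achievability.} We code separately over different classes, so assume there is only one. Then every non-zero element of the ring generated by the cross matrices has all its diagonal entries non-zero. Apply Lemma \ref{lem:growth} to the cross matrices, and identify diagonal matrices with vectors. Let the $V_j$ be independent and uniform on $\cB$, and put $L=\log|\cB|$. Then $J_i\in\cB'$, and hence $H(S_i)\le(2+\epsilon)L$.

If $|T|>M/2$, then $S_i^T$ determines $(V_i,J_i)$. Otherwise there would be ring elements $P,Q$, not both zero, with $\bH_{i,i}Q=P$ on $T$. If $Q=0$ this forces $P=0$, and if $Q\ne0$ it contradicts (\ref{eq:majority}). It follows that $r=KL$, and that $H(S_i^T\mid S_i^{T^c})=0$ when $|T|<M/2$.

If $M/2\le|T|<M$, then $H(S_i^T\mid S_i^{T^c})\le H(V_i)=L$. Indeed, $V_i$ and one coordinate of $S_i$ give one coordinate of $J_i$, which determines $J_i$. Altogether $M\mu\le(2+\epsilon)L$, so $d_\Sigma\ge K/(2+\epsilon)$ for every $\epsilon>0$.

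\emph{Converse.} Take a sequence of test inputs with $r/(M\lambda)\to K/2$. Measure all entropies in units of $\lambda$, and write $\approx$ for equality up to $o(1)$ along the sequence. Every inequality in (\ref{eq:pair}) must be asymptotically tight. Since $K\ge3$, this gives
\begin{equation}\label{eq:balance}
H(V_i)\approx H(J_i)\approx M/2,\qquad H(S_i^T)\approx|T|\quad\text{for all }i,T .
\end{equation}
The last statement holds because $H(S_i)\approx M$ and each coordinate has entropy at most $1$.

\emph{Step 1: Absorption.} Write $U\prec U'$ if $H(U+U')\approx H(U')$ for independent copies of $U$ and $U'$. Equivalently, $I(U;U+U')\approx0$. We use two standard inequalities (see, e.g., \cite{Tao}):
\begin{align}
H(U+U'+U'')+H(U')&\le H(U+U')+H(U'+U''),\label{eq:kv}\\
H(U+U')+H(U'')&\le H(U-U'')+H(U'+U'').\label{eq:ruzsa}
\end{align}
The first is data processing, and requires $U,U',U''$ to be independent. The second requires only that $U''$ be independent of $(U,U')$. It follows from
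$$H(U-U'',U'+U'')\ge H(U+U')+H(U'+U''\mid U,U').$$
The relation $\prec$ has the following properties.
\begin{enumerate}
\item[(a)] If $U\prec U'$, then $\bA U\prec\bA U'$ for every matrix $\bA$, by data processing.
\item[(b)] If $U\prec U'$, then $H(U)\le H(U')+o(1)$. If also $H(U)\approx H(U')$, then $U'\prec U$.
\item[(c)] By (\ref{eq:kv}), $\prec$ is transitive, and a sum of independent variables that are each $\prec U'$ is itself $\prec U'$.
\end{enumerate}
For distinct $i,j,k$ we have $H(\bH_{i,j}V_j+\bH_{i,k}V_k)\le H(J_i)\approx H(V_k)$. Thus $\bH_{i,j}V_j\prec\bH_{i,k}V_k$. Put $W=V_1$. By the normalization, receiver $2$ relates $V_3$ and $W$ in both directions, and receiver $1$ relates $V_2,\dots,V_K$ to one another. Hence $V_j\prec W\prec V_j$ for all $j$. For distinct $i,j\ge2$ we get $\bH_{i,j}W\prec\bH_{i,j}V_j\prec\bH_{i,1}V_1=W$. The other cross matrices equal $\bI$, so
\begin{equation}\label{eq:absorb}
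V_j\prec W,\qquad \bH_{i,j}W\prec W\quad(i\neq j),\qquad J_i\prec W .
\end{equation}

\emph{Step 2: The absorbed multipliers form a ring.} Let $\mathcal A$ be the set of diagonal matrices $\bA$ with $\bA W\prec W$. It contains $\bI$ and the cross matrices. By (a) and (c) it is closed under products.

Let $W,W',W''$ be independent copies. Applying (\ref{eq:ruzsa}) to $W,-W',-W''$ shows that $-\bI\in\mathcal A$. For $\bA,\bB\in\mathcal A$, the same inequality and (c) give
$$H(\bA W+W'+\bB W)\le H(\bA W+W'-W'')+H(\bB W+W'')-H(W)\approx H(W).$$
So $\mathcal A$ is a ring.

For $\bA\in\mathcal A$, let $\bA^+$ be obtained by inverting the non-zero diagonal entries, and let $\Pi_{\bA}=\bA^+\bA$. By (a), $\bA W\prec\Pi_{\bA}W$. These two variables have equal entropy, so $\Pi_{\bA}W\prec\bA W$ by (b). Multiplying by $\bA^+$ gives
$$\bA^+W\prec\Pi_{\bA}W\prec\bA W\prec W .$$
Hence $\bA^+$ and $\Pi_{\bA}$ belong to $\mathcal A$.

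\emph{Step 3: Counting carriers.} Fix $\cC,i,P,Q$, and let $E$ be the set in (\ref{eq:majority}). For each $m\notin\cC$, some integer polynomial vanishes on $\cC$ and not at $m$, or at $m$ and nowhere on $\cC$. Let $\bA\in\mathcal A$ be its value at the cross matrices. One of $\Pi_{\bA}$ and $\bI-\Pi_{\bA}$ equals $1$ on $\cC$ and $0$ at $m$. Taking the product over $m$, we find that the coordinate projection $\Pi$ onto $\cC$ lies in $\mathcal A$. Put $\Pi'=\bI-\Pi$.

Since $\Pi W\prec W$,
\begin{equation}\label{eq:c1}
H(\Pi W)+H(\Pi'W)\le H(W+\Pi W')\approx M/2 .
\end{equation}
By (\ref{eq:balance}), (\ref{eq:absorb}), (a) and (b),
\begin{equation}\label{eq:c2}
M-|\cC|\approx H(\Pi'S_i)\le H(\Pi'V_i)+H(\Pi'J_i)\le2H(\Pi'W)+o(1).
\end{equation}
Let $\mathbf F=PQ^+\in\mathcal A$, with the polynomials evaluated at the cross matrices. On $E$, the vector $S_i$ coincides with $\mathbf FV_i+J_i$. By (\ref{eq:absorb}), (a) and (c), we have $\mathbf FV_i+J_i\prec W$. Therefore
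\begin{equation}\label{eq:c3}
|E|\approx H(S_i^E)\le H\big(\Pi(\mathbf FV_i+J_i)\big)\le H(\Pi W)+o(1).
\end{equation}
Combining (\ref{eq:c1})--(\ref{eq:c3}) gives $|E|\le M/2-(M-|\cC|)/2=|\cC|/2$.
\end{proof}

\section{The inseparability of parallel interference channels}
A large gain needs carriers that are singular in very different orders but have related cross gains. Consider the two carriers
\begin{equation}\label{eq:example}
h_{i,j}^{[1]}=\begin{cases}\phantom{-}1,&i\le j\\-1,&i>j\end{cases}
\qquad\qquad
h_{i,j}^{[2]}=\begin{cases}\phantom{-}1,&i<j\\-1,&i\ge j .\end{cases}
\end{equation}
The first has the rank-one order $(1,\dots,K)$, and the second has the reverse order. Their difference is twice the identity. So repeating a symbol and subtracting the two outputs removes all interference, as in \cite{CJsep,Nazer}. The bounds used below to evaluate this channel are those of \cite{Tuninetti,Jafar}; the point of (\ref{eq:example}) is that both are tight for the same pair of carriers.

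\begin{theorem}\label{thm:gain}
Let $K\ge3$.
\begin{enumerate}
\item If every carrier has $1$ degree of freedom, then $d_\Sigma=\dsep$ if and only if the carriers have a common rank-one order.
\item Every channel satisfies $d_\Sigma\le\frac K2\dsep$. Equality holds if and only if each carrier has a rank-one order of its own and the normalized channel satisfies (\ref{eq:majority}).
\item Equality is attained for every $K$ and every even $M$. For the channel (\ref{eq:example}), at every $\SNR$,
$$C_{\mathrm{sep}}=\frac\beta2\log(1+\SNR),\qquad C_\Sigma=\frac K2\cdot\frac\beta2\log\Big(1+\frac{2\,\SNR}{K}\Big).$$
\item If $M$ is odd and $K>2^{2^{M-1}}$, then no channel attains equality.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 follows from Theorem \ref{thm:one}. Part 2 follows from $\dsep\ge1$, $d_\Sigma\le K/2$, and Theorems \ref{thm:one} and \ref{thm:half}.

For part 3, consider a code of length $N$ on carrier $1$ alone. Give $X_1,\dots,X_{i-1}$ to receiver $i$. By Fano's inequality,
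$$NR_i\le h\Big(\sum_{j\ge i}X_j+Z\Big)-h\Big(\sum_{j>i}X_j+Z\Big)+o(N).$$
The sum telescopes, and gives $\sum_iR_i\le\frac\beta2\log(1+\SNR_1)$. One user attains this bound. Carrier $2$ is treated in the reverse order, and an equal split of power is optimal by concavity. This proves the formula for $C_{\mathrm{sep}}$.

With joint coding, let each user send the same Gaussian symbol of power $\SNR/K$ on both carriers. Receiver $i$ forms $Y_i^{[1]}-Y_i^{[2]}=2X_i+Z_i^{[1]}-Z_i^{[2]}$. This achieves the stated value of $C_\Sigma$.

For the converse, fix $i\ne j$. Give all other signals to receivers $i$ and $j$, and give $X_i$ to receiver $j$. Then
$$N(R_i+R_j)\le h(\bH_{i,i}X_i+\bH_{i,j}X_j+Z)-h(\bH_{i,j}X_j+Z)+h(\bH_{j,j}X_j+Z)-h(Z)+o(N).$$
The middle terms cancel, since $\bH_{i,j}$ and $\bH_{j,j}$ differ only in signs. Hence $R_i+R_j\le\beta\log(1+\rho_i+\rho_j)$, where rates are per use of both carriers and $\rho_j$ is the power of user $j$ per carrier. Average over pairs, and use concavity and $\sum_j\rho_j\le\SNR$. This gives the stated value of $C_\Sigma$. For even $M$, repeat the two carriers $M/2$ times.

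For part 4, suppose equality holds, and choose a rank-one order for each carrier. By the Erd\H{o}s--Szekeres theorem \cite{ES}, any sequence of $\ell^2+1$ distinct numbers has a monotone subsequence of length $\ell+1$. Applying this $M-1$ times, we find three users that appear in each of the $M$ orders either as $(k,i,j)$ or as $(j,i,k)$. On each carrier, therefore,
$$h_{i,i}=h_{i,j}h_{k,i}/h_{k,j}\qquad\text{or}\qquad h_{i,i}=h_{i,k}h_{j,i}/h_{j,k}.$$
Both identities survive normalization. Some conjugacy class has odd size, and one of the identities holds on more than half of it. This contradicts (\ref{eq:majority}).
\end{proof}

\emph{Example 2:} The two carriers in (\ref{eq:example}), like those in \cite{CJsep}, have identical cross gains. The full gain does not depend on this. For $K=3$, normalization leaves one free cross gain $\tau=h_{3,2}$, and the six instances of (\ref{eq:cj}) read
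$$h_{1,1}\in\{1,1/\tau\},\qquad h_{2,2}\in\{1,\tau\},\qquad h_{3,3}\in\{1,\tau\}.$$
Take two carriers, and impose one of these six equations on each. Let the remaining six normalized gains be algebraically independent, as is almost surely the case for random gains. Then $\dsep=1$. If the same equation was imposed twice, Theorem \ref{thm:one} gives $d_\Sigma=1$.

Suppose instead that the equations differ. The carriers are conjugate, since both values of $\tau$ are transcendental. No direct gain is the same rational function of $\tau$ on both carriers. So Theorem \ref{thm:half} gives $d_\Sigma=3/2$. Thus almost every pair of singular $3$ user carriers of different types is maximally inseparable.

\section{Conclusion}
For parallel Gaussian interference channels with non-zero gains, both extremes of the range $1\le d_\Sigma\le K/2$ have exact algebraic descriptions, with no exceptional set. They show when singular carriers benefit from joint coding, and which channels realize the largest possible gain, $K/2$. Two carriers are enough for that gain, whatever the number of users.

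Some questions remain. Theorem \ref{thm:formula} expresses $d_\Sigma$ and $\dsep$ for every channel, but its supremum runs over unbounded alphabets. It does not give a finite test for separability when both numbers lie strictly between the extremes. We have not determined the best constant $c_K$ in Theorem \ref{thm:one}. Nor have we found the largest gain for odd $M\ge3$ and large $K$, where $K/2$ is not attained.

\end{document}
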